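\documentclass[letterpaper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=red]{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\dd}{\textup{d}}
\newcommand{\mean}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Approximations to Catalan's constant by binomial sums]{Rational approximations to Catalan's constant by integer binomial sums: every exponent below 1}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Explicit approximations to Catalan's constant with $|G-p_n/q_n|\le q_n^{-\kappa}$ were obtained by Eskandari for $\kappa=0.62$ and announced by Viola and Marcovecchio for $\kappa=0.6293$. We construct such approximations for every $\kappa<1$. The integers $p_n$ and $q_n$ are themselves multiple binomial sums, and they satisfy a common linear recurrence whose order and degree are polynomially bounded in $1/(1-\kappa)$. We also prove that a real number approximated with exponent $1$ by integer binomial sums is algebraic. So for sequences of this kind the range $\kappa<1$ is best possible, unless $G$ is algebraic.
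\end{abstract}
\maketitle

\section{Introduction}

\subsection{Context and the statements of the results}
Let
\[
G=\sum_{k\ge0}\frac{(-1)^k}{(2k+1)^2}=\int_0^1\!\!\int_0^1\frac{\dd x\,\dd y}{1+x^2y^2}
\]
be Catalan's constant. In the terminology of Eskandari \cite{Es}, the \emph{exponent index} of a sequence of reduced fractions $p_n/q_n\ne G$ tending to $G$ is
\[
\liminf_{n\to\infty}\frac{-\log|G-p_n/q_n|}{\log q_n}.
\]
The problem, which goes back to Nesterenko \cite{Ne}, is to make this index as large as possible with an \emph{efficient} construction, such as an explicit integral or a linear recurrence with polynomial coefficients. Some such requirement is needed, because truncating the binary expansion of any irrational number gives index at least $1$.

Nesterenko proved that the hypergeometric approximations of Rivoal and Zudilin \cite{RZ} have index at least $0.52$. Eskandari \cite[Theorem 1.1]{Es} reached $0.62$ by inserting powers of an auxiliary polynomial in their integrals. Viola and Marcovecchio \cite{VM} announced $0.6293\ldots$, using the permutation group method (we quote the value from \cite[\S1.1]{OA}). In these works the integrals have rational coefficients, and integers are obtained only after multiplying by least common multiples of $1,2,\dots,m$.

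We will reach every exponent below $1$ under a stricter requirement: the integers $p_n$ and $q_n$ must themselves be given by a formula and satisfy a recurrence. Call a sequence $(c_n)$ a \emph{diagonal} if there are $A,Q\in\Q[x_0,\dots,x_d]$ with $Q(0)\ne0$ such that $c_n$ is the coefficient of $(x_0\cdots x_d)^n$ in the Taylor series of $A/Q$. By a theorem of Bostan, Lairez and Salvy \cite{BLS}, the diagonals are exactly the multiple binomial sums. The Ap\'ery numbers $\sum_k\binom nk^2\binom{n+k}k^2$ are a familiar example.

\begin{thm}\label{thm:A}
For every integer $K\ge256$, the integers $p_n,q_n$ defined by \eqref{eq:pq} below have the following properties.
\begin{enumerate}
\item[(i)] For all sufficiently large $n$ we have $q_n>0$ and
\[
0<G-\frac{p_n}{q_n}\le \frac1{q_n^{\kappa_K}},\qquad\text{where}\quad \kappa_K=1-\frac{146+6\log_2K}{K}.
\]
\item[(ii)] Both $(p_n)$ and $(q_n)$ are diagonals.
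\item[(iii)] They satisfy a common linear recurrence with coefficients in $\Z[n]$, of order and degree at most $cK^6$, where $c$ is an absolute constant.
\end{enumerate}
In particular, for every $\kappa<1$ there is an efficiently constructed sequence of rational approximations to $G$ with exponent index greater than $\kappa$.
\end{thm}

For example, $K=2^{15}$ gives $\kappa_K>0.99$. One would next like to reach the exponent $1$, or to pass it. The second result shows what this would entail.

\begin{thm}\label{thm:B}
Let $\xi$ be a real number, and let $(p_n)$ and $(q_n)$ be diagonals with integer terms and $q_n\to+\infty$. Suppose that for every $\kappa<1$ we have
\[
|\xi-p_n/q_n|\le q_n^{-\kappa}\qquad\text{for all sufficiently large $n$.}
\]
Then $\xi$ is algebraic.
\end{thm}

The converse is classical. If $\xi$ is algebraic, take a Pisot number $\theta$ generating $\Q(\xi)$ and a positive integer $m$ such that $m\xi$ is integral, and put $q_n=\operatorname{Tr}(m\theta^n)$ and $p_n=\operatorname{Tr}(m\xi\theta^n)$. Thus, with the error measured against $q_n$ itself, integer binomial sums approximate $G$ with every exponent below $1$, and they do so with an exponent $\ge1$ if and only if $G$ is algebraic.

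We do not obtain an Ap\'ery-style proof of the irrationality of $G$. Whether an index greater than $1$ can be reached by recurrent sequences with least common multiples in their denominators is not decided here; see \S\ref{sec:remarks}.

\subsection{Idea of the construction}
Integrating a polynomial over an interval introduces denominators, whereas averaging a Laurent polynomial over a torus does not. So we first move the integral for $G$ to a torus. By Archimedes' theorem an integral over $[-1,1]$ is an integral over the sphere, and the sphere is the image of a $2$-torus under a map of degree $-1$. This expresses $1/\pi^2$ and $G/\pi^2$ as means over a $5$-torus of rational functions without poles. The factor $\pi^2$ disappears in the quotient.

Next we write these rational functions as $a/(1-E)$, where $E$ is a Laurent polynomial with $O(K^5)$ dyadic coefficients, each smaller than $2^{-K}$. We expand every coefficient in base $2$ and replace the number $1/2$ by a variable $t$. The two means become power series in $t$ with integer coefficients. The lift of $E$ is divisible by $t^K$ and has only polynomially many terms, so these series converge in a disc of radius $1-O((\log K)/K)$. Their partial sums at $t=1/2$ then give $q_n$ and $p_n$. Only finitely many binary digits of explicit rational numbers are used, and they do not depend on $n$.

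For Theorem \ref{thm:B}, a theorem of P\'olya reduces us to the case where the generating functions have nontrivial monodromy inside the unit disc. Then $\xi$ is a ratio of two periods over one cycle. A weight argument lets us replace this cycle by a combination of tori, and periods over these tori are series with algebraic coefficients.

\subsection{Further context and related work}
The irrationality of $G$ was recently proved by OpenAI \cite{OA}; see also the announcement \cite{Sun} and the objection to it in \cite{Wa}. The proof in \cite{OA} estimates determinants of growing size and does not give explicit approximations. It implies that the regular continued fraction of $G$ has index at least $2$, but no formula for that continued fraction is known. Our proofs are independent of \cite{OA}. For recent work on Ap\'ery-type recurrences, see \cite{L+}.

Several of our ingredients are borrowed. Fischler and Rivoal \cite{FR} characterized the limits of quotients of coefficients of $G$-functions, and used partial sums of series with a large radius of convergence for this purpose. Evaluating integer power series that converge in most of the unit disc is in the spirit of Harbater \cite{Ha}. The map from the torus to the sphere is that of the lattice model of Qi, Wu and Zhang \cite{QWZ}. The count in \S\ref{sec:rec} is Lipshitz's \cite{Li}. Theorem \ref{thm:B} is an analogue for diagonals of Pisot's theorem on the fractional parts of $\lambda\theta^n$ \cite{Pi}, and its proof builds on Christol's description of diagonals as periods of vanishing tori \cite{Ch1}.

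\section{Construction of the linear forms}\label{sec:con}

Let $\T$ be the torus of points $x=(x_1,\dots,x_5)$ with $x_j=e^{i\theta_j}$, and write $\mean{\,\cdot\,}$ for the mean over $\T$. The mean of a Laurent polynomial is its constant term. Put $c_j=\cos\theta_j=(x_j+x_j^{-1})/2$, and define the following elements of $\mathcal R=\Z[\frac12][x_1^{\pm1},\dots,x_5^{\pm1}]$:
\begin{gather*}
Z_1=1+c_1+c_2,\qquad N_1=1+2(1+c_1)(1+c_2),\\
Z_2=1+c_3+c_4,\qquad N_2=1+2(1+c_3)(1+c_4),\\
Z=Z_1Z_2,\qquad M=N_1N_2,\qquad W=(3-N_1)(3-N_2),\qquad S=\frac{M+1}2+\frac{M-1}2\,c_5 .
\end{gather*}
Note that $N_1=\sin^2\theta_1+\sin^2\theta_2+Z_1^2$, and similarly for $N_2$. On $\T$ we have $1\le N_j\le9$, and so
\begin{equation}\label{eq:ranges}
1\le M\le81,\qquad 1\le M+Z^2\le162,\qquad 1\le S\le81,\qquad |W|\le36 .
\end{equation}

\begin{lem}\label{lem:torus}
We have
\[
\mean{\frac{W}{MS}}=\frac4{\pi^2},\qquad \mean{\frac{W}{(M+Z^2)S}}=\frac{4G}{\pi^2}.
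\]
\end{lem}

\begin{proof}
Let $v=(\sin\theta_1,\sin\theta_2,Z_1)$, so that $|v|^2=N_1\ge1$. The map $v/|v|$ from the $2$-torus to the unit sphere pulls the area form back to
\[
\frac{v\cdot(\partial_{\theta_1}v\times\partial_{\theta_2}v)}{|v|^3}\,\dd\theta_1\dd\theta_2
=\frac{c_1+c_2+c_1c_2}{N_1^{3/2}}\,\dd\theta_1\dd\theta_2
=\frac{N_1-3}{2N_1^{3/2}}\,\dd\theta_1\dd\theta_2 .
\]
The only preimage of the south pole is $(\pi,\pi)$, where this density equals $-1$. So the map has degree $-1$. The integral over the sphere of a function $\Phi$ of the height is $2\pi\int_{-1}^1\Phi$. Hence, for continuous $\Phi$,
\begin{equation}\label{eq:arch}
\mean{\frac{3-N_1}{N_1^{3/2}}\ \Phi\Big(\frac{Z_1}{\sqrt{N_1}}\Big)}=\frac1\pi\int_{-1}^1\Phi(s)\,\dd s .
\end{equation}
Apply this in the variables $\theta_1,\theta_2$ and again in $\theta_3,\theta_4$, to the functions $1$ and $1/(1+s_1^2s_2^2)$. We obtain
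\[
\mean{\frac W{M\sqrt M}}=\frac4{\pi^2},\qquad \mean{\frac W{(M+Z^2)\sqrt M}}=\frac{4G}{\pi^2}.
\]
Finally, the mean of $1/(a+b\cos\theta_5)$ over $\theta_5$ is $(a^2-b^2)^{-1/2}$ when $a>|b|$. So the mean of $1/S$ over $\theta_5$ is $1/\sqrt M$.
\end{proof}

Fix $K\ge256$ and set
\[
B=M(M+Z^2)S,\qquad E=(1-2^{-20}B)^{2^{20}K},\qquad C=\frac{1-E}{B}=2^{-20}\!\!\sum_{0\le i<2^{20}K}\!\!(1-2^{-20}B)^i,
\]
\[
a_1=2^{-13}\,W(M+Z^2)\,C,\qquad a_2=2^{-13}\,WMC .
\]
All of these lie in $\mathcal R$. By \eqref{eq:ranges}, $1\le B\le 2\cdot81^3<2^{21}-1$ on $\T$. Therefore $0\le E\le e^{-K}$ and $0<C\le1$ there. Since $36\cdot162<2^{13}$, also $|a_1|,|a_2|<1$ on $\T$. A coefficient of a Laurent polynomial is bounded by its maximum modulus on $\T$, so in absolute value
\begin{equation}\label{eq:coeff}
\text{the coefficients of $E$ are less than $2^{-K}$, and those of $a_1,a_2$ are less than $1$.}
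\end{equation}
As $1-E=BC$, Lemma \ref{lem:torus} becomes
\begin{equation}\label{eq:Omega}
\mean{\frac{a_1}{1-E}}=\Omega,\qquad\mean{\frac{a_2}{1-E}}=\Omega G,\qquad\text{where}\quad\Omega=\frac1{2^{11}\pi^2}.
\end{equation}

A number $r\in\Z[\frac12]$ with $|r|<1$ has a finite binary expansion $r=\pm\sum_{j\ge1}d_j2^{-j}$, with $d_j\in\{0,1\}$. Define its \emph{lift} to be $\widetilde r(t)=\pm\sum_j d_jt^j$. Lifting every coefficient of $E,a_1,a_2$, we get
\[
\widetilde E,\ \widetilde a_1,\ \widetilde a_2\ \in\ t\,\Z[x_1^{\pm1},\dots,x_5^{\pm1},t],
\]
which specialize to $E,a_1,a_2$ at $t=1/2$. Taking constant terms in $x$ defines two power series with integer coefficients:
\[
f(t)=\sum_{j\ge0} f_jt^j=\mean{\frac{\widetilde a_1}{1-\widetilde E}},\qquad
g(t)=\sum_{j\ge0} g_jt^j=\mean{\frac{\widetilde a_2}{1-\widetilde E}} .
\]
With $D=2^{24}K$ and $\Lambda=D^6$, our approximations are given by
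\begin{equation}\label{eq:pq}
q_n=\sum_{j=0}^n2^{n-j}f_j,\qquad p_n=\sum_{j=0}^n2^{n-j}g_j-(2\Lambda)^{\lfloor n/K\rfloor}.
\end{equation}
The last term serves only to make $q_nG-p_n$ positive for large $n$. Equivalently, $\sum q_nt^n=\mean{R_1}$ and $\sum p_nt^n=\mean{R_2}$, where
\begin{equation}\label{eq:R}
R_1=\frac{\widetilde a_1}{(1-2t)(1-\widetilde E)},\qquad
R_2=\frac{\widetilde a_2}{(1-2t)(1-\widetilde E)}-\frac{1+t+\dots+t^{K-1}}{1-2\Lambda t^K}.
\end{equation}
In particular the linear forms have the integral representation
\[
q_nG-p_n=\frac1{2\pi i}\oint\mean{GR_1-R_2}\frac{\dd t}{t^{n+1}},
\]
taken over a small circle around $0$.

\section{Asymptotics of $q_n$ and of $q_nG-p_n$}\label{sec:asy}

Put $\rho=\Lambda^{-1/K}$. For $K\ge256$ we have $\log_2\Lambda=144+6\log_2K<K-2$, so $1/2<\rho<1$.

\begin{lem}\label{lem:radius}
If $x\in\T$ and $|t|\le\rho$, then $|\widetilde E(x,t)|\le1/2$.
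\end{lem}

\begin{proof}
In each variable, the exponents occurring in $M$, $M+Z^2$ and $S$ have absolute value at most $1$, $2$ and $1$ respectively. So those in $E$ have absolute value at most $4\cdot2^{20}K$, and $E$ has at most $(2^{23}K+1)^5\le D^5$ monomials. By \eqref{eq:coeff}, the lift of each of its coefficients is divisible by $t^K$, and hence has modulus at most $\rho^K/(1-\rho)$. Now $\rho^K=D^{-6}$ and $1-\rho\ge1-e^{-1/K}\ge1/(2K)$. Thus $|\widetilde E|\le 2K/D\le1/2$.
\end{proof}

By the lemma, $f$ and $g$ are holomorphic on a neighbourhood of the disc $|t|\le\rho$, where they are given by the means that define them. It follows that $f_j,g_j=O(\rho^{-j})$. By \eqref{eq:Omega}, it also follows that $f(1/2)=\Omega$ and $g(1/2)=\Omega G$. Since $2\rho>1$,
\[
\sum_{j=0}^n2^{n-j}f_j=2^n\Omega-\sum_{j>n}2^{n-j}f_j=2^n\Omega+O(\rho^{-n}),
\]
and in the same way $\sum_{j\le n}2^{n-j}g_j=2^n\Omega G+O(\rho^{-n})$. Hence
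\begin{equation}\label{eq:asy}
q_n=2^n\Omega+O(\Lambda^{n/K}),\qquad q_nG-p_n=(2\Lambda)^{\lfloor n/K\rfloor}+O(\Lambda^{n/K}),
\end{equation}
with implied constants depending only on $K$.

\section{The recurrence}\label{sec:rec}

Write $\mathbf x=x_1\cdots x_5$ and $\vartheta=t\,\partial/\partial t$.

\begin{lem}\label{lem:rec}
Let $R_1,R_2\in\Q[x_1^{\pm1},\dots,x_5^{\pm1}][[t]]$. Suppose that $R_j/\mathbf x=P_j/Q$, where $P_1,P_2,Q$ are polynomials of degree at most $\delta$ in each of $t,x_1,\dots,x_5$, and $\delta\ge1$. Then the coefficient sequences of $\mean{R_1}$ and $\mean{R_2}$ satisfy a common nontrivial linear recurrence with coefficients in $\Z[n]$, of order and degree at most $2(7\delta)^6$.
\end{lem}

\begin{proof}
Let $N=2(7\delta)^6+1$. Apply to the pair $(R_1/\mathbf x,R_2/\mathbf x)$ the $N^7$ operators $t^a\vartheta^b\partial_x^{\,k}$, where $k=(k_1,\dots,k_5)$ and $0\le a,b,k_i<N$. Each result is $Q^{-6N}$ times a pair of polynomials of degree less than $7N\delta$ in each variable. Such pairs form a space of dimension $2(7N\delta)^6<N^7$. So there is a relation
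\[
\sum_k\partial_x^{\,k}\,L_k(R_j/\mathbf x)=0\qquad(j=1,2),
\]
where the $L_k$ are integer combinations of the $t^a\vartheta^b$, not all zero.

Choose $m=(m_1,\dots,m_5)$ with $L_m\ne0$ and $\sum m_i$ minimal, and take the coefficient of $\prod x_i^{-1-m_i}$ in this relation. Any other $k$ with $L_k\neq0$ has $k_i>m_i$ for some $i$. It contributes nothing, because the $k_i$-th derivative in $x_i$ of a Laurent polynomial contains none of $x_i^{-1},\dots,x_i^{-k_i}$. The term $k=m$ contributes $\pm m_1!\cdots m_5!\,L_m\mean{R_j}$. Thus $L_m=\sum\lambda_{ab}t^a\vartheta^b$ annihilates both series. This says that their coefficients $u_n$ satisfy $\sum_{a,b}\lambda_{ab}(n-a)^bu_{n-a}=0$.
\end{proof}

\section{Proof of Theorem \ref{thm:A}}

(i) By \eqref{eq:asy}, $q_n\sim2^n\Omega$ and $q_nG-p_n\sim(2\Lambda)^{\lfloor n/K\rfloor}$. Since $1-\kappa_K=\log_2(4\Lambda)/K$, the number $q_n^{1-\kappa_K}$ is asymptotic to a positive constant times $(4\Lambda)^{n/K}$. So $0<q_nG-p_n\le q_n^{1-\kappa_K}$ for large $n$. As $\kappa_K>0$, the inequality in (i) remains true when $p_n/q_n$ is reduced to lowest terms. The exponent index is therefore at least $\kappa_K$, which tends to $1$ as $K\to\infty$.

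(ii) Let $e\ge1$ be an integer bounding the absolute values of the exponents of the $x_i$ in $\widetilde E,\widetilde a_1,\widetilde a_2$. These three are divisible by $t$, so the substitution $t=x_0\mathbf x^e$ turns them into polynomials without constant term. By \eqref{eq:R}, it turns $R_1$ and $R_2$ into rational functions whose denominators do not vanish at the origin, and whose coefficients of $x_0^n\mathbf x^{en}$ are $q_n$ and $p_n$. Average these functions over the multiplications of $x_1,\dots,x_5$ by $e$-th roots of unity. The results are rational functions over $\Q$ of $x_0,x_1^e,\dots,x_5^e$, regular at the origin. In these variables their diagonals are $(q_n)$ and $(p_n)$.

(iii) The Laurent polynomials $E,a_1,a_2$ have exponents of size $O(K)$, and their coefficients have denominators $2^{O(K)}$, with absolute implied constants. So their lifts have degree $O(K)$ in $t$. Lemma \ref{lem:rec} therefore applies to \eqref{eq:R} with $\delta=O(K)$. \qed

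\section{Proof of Theorem \ref{thm:B}}\label{sec:B}

The notation of this section is independent of that of \S\S\ref{sec:con}--\ref{sec:rec}. Put $U(z)=\sum q_nz^n$ and $V(z)=\sum p_nz^n$. They are the diagonals of rational functions $A_1/Q$ and $A_2/Q$ with $Q(0)\ne0$. We may use the same variables $x_0,\dots,x_d$ for both, with $d\ge1$, since a new variable $x$ can be introduced by multiplying by $1/(1-x)$.

\subsection{Diagonals as periods}
Let $Y\subset\mathbb A^{d+1}$ be the open set where $x_0\cdots x_d\,Q\ne0$, and let $Y_z$ be the fibres of the function $z=x_0\cdots x_d$ on $Y$. By resolution of singularities, the variety $\{Q\ne0\}$ has a smooth projective compactification $X$ over $\Qb$ such that $z$ extends to a morphism $X\to\PP^1$ and $X\setminus Y$ is a simple normal crossings divisor. The fibre $X_0$ over $0$ lies in this divisor.

Choose a finite set $\Sigma\subset\PP^1(\Qb)$, containing $0$ and $\infty$, outside which $X\to\PP^1$ is smooth and $X\setminus Y$ has relative normal crossings. We are free to enlarge $\Sigma$. For a sufficiently small $z_0>0$, put
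\[
\Gamma=\pi_1(\PP^1(\C)\setminus\Sigma,z_0),\qquad H=H_d(Y_{z_0}(\C),\Q).
\]
Each $\gamma\in H$ defines two germs of functions of $z$ at $z_0$:
\[
I_j(\gamma)=\frac1{(2\pi i)^d}\int_\gamma\frac{A_j}{Q}\,\frac{\dd x_1\cdots\dd x_d}{x_1\cdots x_d}\qquad(j=1,2).
\]
The maps $I_j$ are $\Gamma$-equivariant, where $\Gamma$ acts on germs by analytic continuation. Their values satisfy linear differential equations with regular singularities \cite{De1}. If $\tau\in H$ is the class of the torus $|x_0|=\dots=|x_d|$, then $I_1(\tau)=U$ and $I_2(\tau)=V$ by Cauchy's formula.

Let $\mathcal A$ be the image of $\Q[\Gamma]$ in $\End(H)$, and let $T=\mathcal A\tau$. Let $T'\subset T$ be the span of the $(g-1)\tau$ for $g\in\Gamma$. It is a submodule, and $T=\Q\tau+T'$. Fix a prime $\ell$ and an embedding $\overline{\Q}_\ell\subset\C$. A subscript $\ell$ denotes extension of scalars to $\Q_\ell$.

\begin{lem}\label{lem:weights}
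There is a subspace $H_0\subset H$ containing $\tau$ such that the following hold.
\begin{enumerate}
\item[(a)] For $\gamma\in H_0$, the germs $I_j(\gamma)$ are Puiseux series in $z$ with algebraic coefficients.
\item[(b)] Some automorphism $F$ of $H_\ell$ normalizes $\mathcal A_\ell$, is the identity on $(H_0)_\ell$, and has only eigenvalues of modulus less than $1$ on $(H/H_0)_\ell$.
\end{enumerate}
Moreover,
\begin{enumerate}
\item[(c)] $T=T'+T^\Gamma$, where $T^\Gamma$ is the space of invariants.
\end{enumerate}
\end{lem}

\begin{proof}
Near a point of $X_0$ on exactly $r$ components of $X\setminus Y$, there are local coordinates $y_0,\dots,y_d$ in which $X\setminus Y$ is $y_0\cdots y_{r-1}=0$ and $z=\prod_{i<r}y_i^{m_i}$. Here the $m_i\ge0$ are not all zero. The part of $Y_z$ near this point is homotopy equivalent to a finite disjoint union of tori of dimension $r-1$. Call the point a \emph{corner} if $r=d+1$. Let $H_0$ be the span of the $d$-dimensional tori at all the corners. The origin is a corner, and its torus is $\tau$.

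(a) At a corner we may take the $y_i$ to be algebraic functions over $\Qb$. Write
\[
\frac{A_j}{Q}\,\frac{\dd x_0\cdots\dd x_d}{x_0\cdots x_d}=h(y)\,\frac{\dd y_0\cdots\dd y_d}{y_0\cdots y_d},
\]
where $h$ is a meromorphic Laurent series with algebraic coefficients. Let $m=\gcd(m_i)$ and $w=\prod y_i^{m_i/m}$. Each torus at this corner is given by fixing the $|y_i|$ and setting $w=\zeta z^{1/m}$, with $\zeta^m=1$. Its period $I_j$ is $\pm1/m$ times the sum of those terms of $h$ that are constant multiples of powers of $w$. This proves (a).

(b) Let $k$ be a number field over which $X$, $\Sigma$ and the boundary strata are defined. The group $\Gal(\Qb/k)$ acts on Puiseux series in $z$ through their coefficients. By the comparison with \'etale cohomology, this gives an action on $H_\ell$. It normalizes the image of the geometric fundamental group of $\PP^1\setminus\Sigma$, which is the closure of the image of $\Gamma$. Hence it normalizes $\mathcal A_\ell$.

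Let $\Psi^b$ be the sheaves of nearby cycles on $X_0$ for the family $Y_z\subset X$, so that the stalks of $\Psi^b$ are the groups $H^b$ of the unions of tori described above. We use the Galois equivariant spectral sequence \cite[Exp.~I, XIII, XIV]{SGA7}
\[
H^a(X_0,\Psi^b)\ \Longrightarrow\ H^{a+b}(Y_{z_0},\Q_\ell).
\]
On each stratum, $\Psi^b$ is the tensor product of $\Q_\ell(-b)$ and a lisse sheaf with finite monodromy. By Deligne's bound \cite[Th\'eor\`eme 3.3.1]{De2}, at a prime of good reduction $H^a(X_0,\Psi^b)$ has weights at most $a+2b$. For $a+b=d$ this is less than $2d$ unless $(a,b)=(0,d)$.

The sheaf $\Psi^d$ is supported on the corners, and the edge map $H^d(Y_{z_0},\Q_\ell)\to H^0(X_0,\Psi^d)$ is restriction to their tori. Its kernel, which is dual to $(H/H_0)_\ell$, therefore has weights less than $2d$. After enlarging $k$, the Galois group acts on $(H_0)_\ell$ by the $d$-th power of the cyclotomic character. We take for $F$ the product of $q^{-d}$ and an arithmetic Frobenius element at a good prime of norm $q$.

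(c) We may assume $T\ne T'$. The arithmetic fundamental group $\Pi$ of $\PP^1_k\setminus\Sigma$ is generated by the geometric one and the above copy of $\Gal(\Qb/k)$. Since $\tau\in H_0$, the group $\Pi$ preserves $T_\ell$ and $T'_\ell$, and $(T/T')_\ell\cong\Q_\ell(d)$ as a $\Pi$-module.

Let $H_1\subset H$ be the span of the small tori around the points where $d$ components of $X_{z_0}\setminus Y_{z_0}$ meet. The group $\Gamma$ permutes these tori up to sign, so it acts on $H_1$ through a finite group. The space $(H_1)_\ell$ is $\Pi$-stable. At a $k$-rational point $z\notin\Sigma$, the argument of (b) applies to the Leray spectral sequence of $Y_z\subset X_z$. It shows that the Frobenius eigenvalues on $(H/H_1)_\ell$ at that point have modulus less than $q^d$. So $\Q_\ell(d)$ is not a subquotient of $(H/H_1)_\ell$, and hence $T\cap H_1\not\subset T'$. Averaging an element of $(T\cap H_1)\setminus T'$ over its finite $\Gamma$-orbit gives an invariant element of $T\setminus T'$.
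\end{proof}

Let $\mathcal J$ be the radical of the finite-dimensional algebra $\mathcal A$. The module $\overline T=T/\mathcal JT$ is semisimple, and it is generated by the image $\bar\tau$ of $\tau$.

\begin{lem}\label{lem:gen}
Every submodule of $\overline T$ is generated by the image of an element of $T\cap H_0$.
\end{lem}

\begin{proof}
A submodule is the image of a projector $e\in\End_{\mathcal A}(\overline T)$, so it is generated by $e\bar\tau$. We show that $e\bar\tau$ lies in the image of $T\cap H_0$. It is enough to check this over $\Q_\ell$.

Since $F$ fixes $\tau$ and normalizes $\mathcal A_\ell$, it preserves $T_\ell$ and $\mathcal J_\ell T_\ell$. So it acts on $\overline T_\ell$, and by conjugation on the semisimple algebra $\mathcal E=\End_{\mathcal A_\ell}(\overline T_\ell)$. The map $\mathcal E\to\overline T_\ell$ given by $e\mapsto e\bar\tau$ is injective and commutes with $F$. By Lemma \ref{lem:weights}(b), the eigenvalues of $F$ on $\mathcal E$ have modulus at most $1$.

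On the other hand, $F$ preserves the nondegenerate form $(e,e')\mapsto\operatorname{tr}(ee')$ on $\mathcal E$, so its determinant there is $\pm1$. Hence all its eigenvalues on $\mathcal E$ have modulus $1$. Thus $\mathcal E\bar\tau$ lies in the sum of the generalized eigenspaces of $\overline T_\ell$ for eigenvalues of modulus $1$. This sum is the image of the corresponding sum in $T_\ell$, which is $(T\cap H_0)_\ell$.
\end{proof}

\subsection{Conclusion of the proof}
Let $\mathbb D$ be the open unit disc. A diagonal grows at most exponentially, so the hypothesis of Theorem \ref{thm:B} gives $\limsup|q_n\xi-p_n|^{1/n}\le1$. That is,
\begin{equation}\label{eq:hol}
\xi U-V\ \text{ is holomorphic on }\mathbb D .
\end{equation}
P\'olya's theorem \cite{Po} states that a series in $\Z[[z]]$ is rational if it extends to a single-valued function, holomorphic outside a finite set, on a simply connected domain of conformal radius greater than $1$ at $0$. We use it in the following form.
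\begin{itemize}
\item[(P)] Let $h\in\Z[[z]]$ have positive radius of convergence and continue analytically along all paths in $\C\setminus\Sigma$. If $h$ is single-valued on $\mathbb D\setminus\Sigma$, then $h\in\Q(z)$.
\end{itemize}
To deduce (P), add to $\mathbb D$ a small disc that is centred on the unit circle and avoids $\Sigma$.

Suppose first that $U$ is rational. By \eqref{eq:hol} and (P), so is $V$. Since $q_n\to+\infty$, the radius of convergence $r$ of $U$ is a pole of $U$, and so $r$ is algebraic. Since $p_n/q_n\to\xi$, the quotient $V(z)/U(z)$ tends to $\xi$ as $z$ increases to $r$. Hence $\xi$ is algebraic.

Now suppose that $U$ is not rational. Let $\mathcal D=\Q(z)[\dd/\dd z]$. The class of $(U,V)$ generates a nonzero $\mathcal D$-submodule of $(\Q((z))/\Q(z))^2$ of finite dimension over $\Q(z)$. Choose a simple submodule of it. This is generated by the class of $(U_1,V_1)=(PU,PV)$ for some $P\in\Z[z][\dd/\dd z]$. The annihilator of that class is $\mathcal DL$, with $L$ irreducible. So $U_1,V_1\in\Z[[z]]$ are not both rational, and
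\begin{equation}\label{eq:L}
LU_1\in\Q(z),\qquad LV_1\in\Q(z).
\end{equation}
Enlarge $\Sigma$ to contain the singularities of $L$, and let $\mathcal S$ be the space of solutions of $L$ at $z_0$.

We claim that $\mathcal S$ is a semisimple representation of $\Gamma$. The module $\mathcal D/\mathcal DL$ remains semisimple over $\C(z)$, because its socle there is stable under $\operatorname{Aut}(\C)$ and so descends to $\Q(z)$. It has regular singularities, being a subquotient of $\mathcal DU\oplus\mathcal DV$. The claim now follows from Schlesinger's theorem that, for regular singular equations, the monodromy is Zariski dense in the differential Galois group \cite[Chapter 5]{vdPS}.

By \eqref{eq:hol}, $\xi U_1-V_1$ is holomorphic on $\mathbb D$. If $U_1$ were single-valued on $\mathbb D\setminus\Sigma$, then so would be $V_1$, and both would be rational by (P). So there is a loop $g$ in $\mathbb D\setminus\Sigma$ with
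\begin{equation}\label{eq:var}
(g-1)U_1\ne0,\qquad \xi\,(g-1)U_1=(g-1)V_1 .
\end{equation}

Consider the equivariant maps $\varphi_j=P\circ I_j$ on $T$, which send $\tau$ to $U_1$ and $V_1$. By \eqref{eq:L}, $\varphi_j(T')\subset\mathcal S$. The complex span of $\varphi_j(T')$ is thus a semisimple $\mathcal A\otimes\C$-module, and so $\varphi_j(\mathcal JT')=0$. Also $\mathcal JT^\Gamma=0$. By Lemma \ref{lem:weights}(c), the maps $\varphi_j$ therefore factor through $\overline T$.

Let $N\subset\overline T$ be the submodule generated by $(g-1)\bar\tau$. By \eqref{eq:var}, $\xi\varphi_1-\varphi_2$ vanishes on $N$, while $\varphi_1$ does not. By Lemma \ref{lem:gen}, $N$ is generated by the image of some $\gamma\in T\cap H_0$. Then $\varphi_1(\gamma)\ne0$ and
\[
\xi\,\varphi_1(\gamma)=\varphi_2(\gamma).
\]
By Lemma \ref{lem:weights}(a), $\varphi_1(\gamma)$ and $\varphi_2(\gamma)$ are Puiseux series with algebraic coefficients. Hence $\xi$ is algebraic. \qed

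\section{Remarks}\label{sec:remarks}

(1) We have made no attempt to optimize the constants. They are large, and the recurrences of Theorem \ref{thm:A} are not suited to numerical computation, unlike the integrals of \cite{RZ} and \cite{Es}. Their size is, however, polynomial in the accuracy: the exponent $1-\varepsilon$ is reached with order and degree $O\big((\varepsilon^{-1}\log\varepsilon^{-1})^6\big)$ as $\varepsilon\to0$.

\medskip
(2) The construction uses little about $G$. Let $\xi$ be the integral over $[-1,1]^d$ of a rational function over $\Q$ whose denominator has no zero on that cube. After averaging over changes of sign, the integrand is a rational function of the squares of the variables, with positive denominator. Applying \eqref{eq:arch} $d$ times expresses $1/\pi^d$ and $\xi/\pi^d$ as means of rational functions over a torus of dimension $2d+1$. The rest of the proof of Theorem \ref{thm:A} then goes through with other constants. This covers, for instance, $\pi$, $\log2$ and $\zeta(5)$. For the first two, which are transcendental, Theorem \ref{thm:B} shows unconditionally that the exponent $1$ is not attained by integer diagonals.

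\medskip
(3) Theorem \ref{thm:B} concerns integer diagonals and measures the error against $q_n$. It does not exclude a gain from a large common factor of $p_n$ and $q_n$. Nor does it apply to rational solutions of recurrences with infinitely many primes in their denominators, such as the numerators in Ap\'ery's approximations to $\zeta(3)$. Christol's conjecture \cite{Ch2} would extend it to all integer sequences of at most exponential growth that satisfy a linear recurrence with polynomial coefficients.

\end{document}
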